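# One vector field suffices: describing proper Lie group actions by a single flow

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, a Lie group $G$ acts smoothly, effectively and properly on a connected manifold $M$ of positive dimension without boundary. Both are second countable, and $G$ may be noncompact or disconnected. "Invariant" means $G$-invariant. We write $k$ for the codimension of the principal orbits. A point is *free* if its stabilizer is trivial. If there is a free point, then $k=\dim M-\dim G$.

A family $\mathcal F$ of vector fields *determines* the action if the group $\operatorname{Aut}(\mathcal F)$ of diffeomorphisms preserving each member is $G$. A complete invariant field $X$ with flow $\phi$ *describes* the action if $(g,t)\mapsto g\phi_t$ is an isomorphism $G\times\mathbb R\to\operatorname{Aut}(X)$. We write $\operatorname{Cent}^r$ for centralizers in the group of $C^r$ diffeomorphisms, where $r=0$ means homeomorphisms.

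**Known results.** Turiel and Viruel [TV4, Theorem 1.1] proved that an action of a *compact connected* group with a *free point* is determined by *two* complete vector fields. To my knowledge, general existence theorems for a single describing field cover only two classes:

- finite groups: [TV1], generically on compact manifolds [Mu], and among homeomorphisms when $\dim M\ge2$ [TV3];
- nontransitive torus actions [TV2].

The $SO(3)$-actions of [TV2, Example 6.3] have no describing field, and they motivate the use of two fields in [TV4]. However, they have no free point.

**New results.** With a free point, one field suffices for every nontransitive action of a compact group. In fact much more is true.

**Theorem A.** *Suppose the action has a free point.*

1. *If $k\ge2$, there is a complete invariant field whose flow satisfies $\operatorname{Cent}^0(\phi_T)=G\times\mathbb R$ for every $T\neq0$.*
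2. *If $k=1$ and the identity component $G^0$ is compact, there is a complete invariant field whose flow satisfies $\operatorname{Cent}^1(\phi_1)=G\times\mathbb R$.*

*In both cases the field describes the action.*

We also remove the free point hypothesis. Let $\mathcal D$ be the group generated by the flows of all complete invariant fields. Put $\widehat G=\operatorname{Cent}^0(\mathcal D)\supset G$, and let $\mathcal I$ be the space of continuous $\mathcal D$-invariant functions. For any invariant flow $\phi$ and any $\tau\in\mathcal I$, the map $\phi_\tau(x)=\phi_{\tau(x)}(x)$ is a homeomorphism with inverse $\phi_{-\tau}$. The maps $h\phi_\tau$ with $h\in\widehat G$ always commute with $\phi$. We construct a flow having only these unavoidable symmetries.

**Theorem B.** *For every proper action with $k\geq2$ there is a complete invariant field $X$ whose flow satisfies*
$$\operatorname{Cent}^0(\phi_T)=\{h\phi_\tau: h\in\widehat G,\ \tau\in\mathcal I\}\qquad\text{for every }T\ne0.$$
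*If the action is determined by any family of vector fields, then $X$ describes it.*

**Theorem C.** *Suppose $k\ge1$ or $G^0$ is compact. There are two complete invariant fields whose flows have common centralizer $\widehat G$ in $\operatorname{Homeo}(M)$. If $k\neq1$, their time-one maps suffice.*

*In particular, an action determined by any family is determined by these two fields. If there is a free point, then $\widehat G=G$.*

Theorem C contains the main theorem of [TV4]. It also shows that this theorem holds among homeomorphisms, which answers the continuous half of the last question of [TV4, §8]. We do not treat the analytic half.

That section also shows that $G$ is the common centralizer of four diffeomorphisms, and asks for the minimum number.

**Corollary D.**

1. *If $G$ is compact and has a free point, then $G$ is the common centralizer in $\operatorname{Diff}(M)$ of two diffeomorphisms. One suffices if and only if $G$ is a torus acting on itself.*
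2. *For every Lie group $G$, the group $G\times\mathbb R$ is the full topological centralizer of a smooth diffeomorphism of a connected manifold of dimension $\dim G+2$.*

Section 8 shows that the restrictions for $k\le1$ cannot be dropped.

**Method.** We follow [TV3] in replacing the sinks of a gradient-like flow by attracting circles with one zero, and in gluing the basins by a connectedness argument. The main new ingredient is the flow near each circle. Its return times encode the trajectory in $M/G$, and its holonomy is dense in the available directions along the orbits.

## 2. Invariant fields and first integrals

We use the following standard facts about proper actions [DK, Chapter 2]. Write $\bar x$ for the image of $x$ in $M/G$.

- Invariant metrics and partitions of unity exist. In particular, two elements of $G$ that agree on a nonempty open set are equal.
- Each orbit has arbitrarily small *tubes* $G\times_KV$, where $V$ is an orthogonal representation of the compact stabilizer $K$. The fibres are called *slices*. We write $V=V^K\oplus V'$ and $v=v_0+v'$. The orbit type stratum through the central orbit has codimension $\dim V'$.
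- The set $M_{\rm pr}$ of principal points, those with $V'=0$, is open and dense. The quotient $B=M_{\rm pr}/G$ is a connected $k$-manifold.

There is an invariant smooth function $\mu\geq0$ that is proper on $M/G$. For any invariant $\mu$ proper on $M/G$, an invariant field $X$ with $X\mu$ bounded is complete, because existence times are uniform over compact subsets of $M/G$. Similarly, adding $d\mu^2$ to an invariant metric makes it complete.

Let $H$ be a principal stabilizer. The connected group $\Gamma=(N_G(H)/H)^0$ acts freely on $G/H$ on the right, and its Lie algebra is the space of invariant fields on $G/H$.

A *leaf* is a connected component of the set of principal points with a given stabilizer. In a principal tube $G/H\times D$, with $D$ an open ball, the leaves are unions of *plaques* $\xi\Gamma\times D$. Invariant flows preserve stabilizers, and invariant fields span the tangent spaces of the plaques. Hence the leaves are exactly the $\mathcal D$-orbits in $M_{\rm pr}$. The images of the leaves in $B$ are open, and any two are equal or disjoint. So each leaf submerses onto $B$.

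**Lemma 1.**

(a) *A homeomorphism lies in $\widehat G$ if and only if it agrees on each leaf with some element of $G$.*

(b) *Some family determines the action if and only if $\widehat G\cap\operatorname{Diff}(M)=G$.*

(c) *If there is a free point, then $\widehat G=G$.*

*Proof.* (a) Such a homeomorphism commutes with $\mathcal D$ on $M_{\rm pr}$, hence everywhere. Conversely, let $h\in\widehat G$ and $x\in M_{\rm pr}$. If $h(x)\notin Gx$, some element of $\mathcal D$ moves $x$ and fixes $h(x)$, which is impossible. So $h(x)=gx$ for some $g$, and $h=g$ on $\mathcal Dx$.

(b) Every invariant field is a locally finite sum of complete invariant fields. So $\widehat G\cap\operatorname{Diff}(M)$ is the automorphism group of the family of all invariant fields.

(c) The set $M'$ where $\dim V'\le1$ is open, dense and connected, since its complement is a locally finite union of submanifolds of codimension at least $2$. It suffices to show that each $h\in\widehat G$ agrees locally on $M'$ with elements of $G$.

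At principal points this follows from (a), because the leaves are now open. If $\dim V'=1$, the stabilizer is $\{e,r\}$, and the nonfree points nearby form a hypersurface whose sides are exchanged by $r$. We have $h=g$ on one side and $h=g'$ on the other. Continuity gives $g'\in\{g,gr\}$, and injectivity of $h$ excludes $gr$. ∎

A *first integral* on an invariant open set $\Omega$ is a continuous function that is constant along the integral curves of all invariant fields on $\Omega$. By density of $M_{\rm pr}$, it is enough that it be locally constant along leaves. The first integrals on $M$ form $\mathcal I$.

A first integral is constant on each slice of any tube in $\Omega$, since the radial field of a tube is invariant. The convolutions
$$x\mapsto\int_G\tau(gx)\eta(g)\,dg,\qquad \eta\in C_c^\infty(G),$$
of a first integral $\tau$ are first integrals. They are smooth along orbits and constant on slices, hence smooth. Thus *every first integral is a locally uniform limit of smooth ones*.

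**Lemma 2.**

(a) *If some family determines the action, then $\mathcal I$ consists of the constants.*

(b) *Let $k\ge2$, and let $Z$ be an invariant set with $Z/G$ closed and discrete. Every first integral on $M\setminus Z$ extends to an element of $\mathcal I$.*

*Proof.* (a) If $\dim G=0$, the slices are open and the claim is clear. Otherwise, suppose there is a nonconstant smooth first integral. Composing it with a real function gives a bounded smooth $f\in\mathcal I$ that equals $0$ on one nonempty open set and $1$ on another.

Let $\alpha$ be a nonzero fundamental field of the action. Then $f\alpha$ is complete and commutes with all invariant fields, so its flow lies in $G$. This flow is trivial on an open set, hence trivial. So $\alpha$ vanishes on an open set, hence everywhere, a contradiction.

(b) Take a tube $G\times_KV$ meeting $Z$ only in its central orbit. It suffices to show that a first integral is constant on each punctured slice. It then extends by $\tau([g,0])=\tau([g,v])$, for any $v\neq0$.

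The restriction to a punctured slice is a first integral $\tau$ for the action of $K$ on $V\setminus\{0\}$. By approximation we may assume that $\tau$ is smooth. Since $\tau$ is constant on the slices of this action, $d\tau$ vanishes on vectors normal to $K$-orbits.

Let $x\ne0$ be a principal point of $V$. As $k\ge2$, there is a smooth $K$-invariant function $f$ such that $x'$ and $\nabla f(x')$ are independent for all $x'$ near $x$. Let $\Pi$ be the plane they span. For $\alpha\in\operatorname{Lie}K$ we have $\langle\alpha x',\nabla f(x')\rangle=0$, so skew-symmetry gives $\langle\alpha\Pi,\Pi\rangle=0$. Thus $\Pi$ is normal to every orbit it meets, and $\tau$ is constant on $\Pi\setminus\{0\}$. In particular,
$$\tau(x')=\tau\big(\nabla f(x')-\lambda x'\big)\qquad(\lambda\in\mathbb R,\ x'\text{ near }x).$$
Differentiating at $x$ shows that $d\tau_x$ vanishes on the $\lambda$-eigenspace of the Hessian of $f$ at $x$. These eigenspaces span $V$, so $d\tau_x=0$. Principal points are dense and $V\setminus\{0\}$ is connected, so $\tau$ is constant. ∎

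Part (b) is close to the round sphere case of Wilking's theorem on dual foliations [Wi], which we do not need.

## 3. A gradient-like field

In Sections 3–5 we assume $k\geq2$.

Call a critical orbit of an invariant function *special* if the Hessian on the slice is nondegenerate on $V^K$ and negative definite on $V'$. By invariance there are no mixed terms, so special critical orbits are isolated. The notion, and the next lemma in the compact case, are due to Mayer [Ma].

**Lemma 3.** *There is an invariant smooth function $\mu$, proper and bounded below on $M/G$, whose critical orbits are all special.*

*Proof.* Let $M_j$ be the set of points whose slice representation has $\dim V^K\le j$, with $M_{-1}=\emptyset$. At a point of a tube with $v'\ne0$, the fixed part of the slice representation contains $V^K\oplus\mathbb Rv'$. Hence $M_j$ is closed, and it is given by $v'=0$ in any tube with $\dim V^K=j$.

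So $S_j=(M_j\setminus M_{j-1})/G$ is a $j$-manifold with charts $V^K$. The gradient of an invariant function at the centre of a slice lies in $V^K$. Therefore an orbit in $S_j$ is critical if and only if it is critical for the restriction to $S_j$.

Start with any invariant $\mu\ge0$ that is proper on $M/G$. Suppose inductively that the critical orbits in $M_{j-1}$ are special. Then some neighbourhood of $M_{j-1}$ contains no other critical orbits, so the critical set of $\mu|_{S_j}$ is closed in $M/G$.

Choose a cutoff $\chi$ on $S_j$ that equals $1$ near this set and has support closed in $M/G$. Choose a Morse function $\mu'$ on $S_j$ close to $\mu$ in the Whitney $C^1$ topology, and put $\delta=\chi(\mu'-\mu)$. Then $\mu+\delta$ is Morse on $S_j$ and $|\delta|\le1$. Using tubes and a partition of unity, extend $\delta$ to a bounded invariant function vanishing near $M_{j-1}$, and add it to $\mu$.

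The critical orbits in $S_j$ now form a closed discrete subset of $M/G$. Choose disjoint, locally finite tubes around them. In each tube subtract $c\chi_1(v)|v'|^2$, where $\chi_1$ is an invariant cutoff equal to $1$ near $0$. Take $c$ large enough to make the orbit special, and then the support of $\chi_1$ small enough that this term is at most $1$.

This changes neither $\mu|_{M_j}$ nor the critical orbits in $M_j$. After the step $j=k$ we are done, and $\mu$ has changed by a bounded amount. ∎

The local minima of $\mu$ have $V'=0$, so they are principal orbits. Number them $i=1,2,\dots$. By the Morse lemma, they have disjoint, locally finite tubes $G/H\times\mathbb R^k\ni(\xi,b)$ in which $\mu=c_i+\varepsilon_i|b|^2$ for $|b|\le5$. Put $D=\{|b|<4\}$, and call the $i$-th copy of $G/H\times D$ the $i$-th *trap*.

By a partition of unity, choose an invariant field $Y$ such that:

- $Y\mu<0$ off the critical orbits;
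- $Y=-b$ on the traps;
- near every other critical orbit, $Y$ is induced by the linear field $v\mapsto-Av$ on the slice, where $A$ is the Hessian.

In $M/G$, every forward trajectory of $Y$ converges to a critical orbit. The points converging to nonminimal critical orbits form a countable union of submanifolds of positive codimension. Hence the invariant open set $U$ of points whose forward trajectory meets a trap is dense.

**Lemma 4.** *The forward $Y$-trajectories starting in a compact set stay in a compact set.*

*Proof.* Use a complete invariant metric. Near a critical orbit of value $c$ we have $|Y|=O(|v|)$, $|\mu-c|=O(|v|^2)$ and $|Y\mu|\ge\text{const}\cdot|v|^2$. So on a sublevel set $\{\mu\le m\}$,
$$|Y|\le\text{const}\cdot|Y\mu|\sum_c|\mu-c|^{-1/2},$$
where $c$ runs over the finitely many critical values at most $m$. The length of a trajectory in this set is therefore at most
$$\text{const}\cdot\sum_c\int_{\min\mu}^m|s-c|^{-1/2}\,ds<\infty. \qquad∎$$

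## 4. Construction of $X$

### 4.1 An attracting circle

Write $b=(\zeta,w)\in\mathbb C\times\mathbb R^{k-2}$, and put
$$\theta=\arg\zeta\in\mathbb R/2\pi\mathbb Z,\qquad y=(|\zeta|^2-1,\,w)\in\mathbb R^{k-1}.$$
Then $(\theta,y)$ are coordinates on $N=\{|y|\le\frac12\}$. The critical set of $\Lambda=|y|^2$ consists of the circle $C=\{y=0\}$ and the origin $b=0$.

Fix a smooth function $\kappa(\theta)\ge0$, supported in $(2,4)$, with integral $\log2$. There is a field $Y_0$ on $\mathbb R^k$ such that:

- $Y_0=\partial_\theta-\kappa(\theta)\,y\cdot\partial_y$ on $N$;
- $Y_0=(\zeta,-w)$ near $b=0$, and $Y_0=-b$ for $|b|\ge3$;
- $Y_0\Lambda<0$ outside $N\cup\{0\}$.

Indeed, the first field does not increase $\Lambda$. The fields $(\zeta,-w)$ and $-b$ strictly decrease it on $0<|b|<1$ and on $|b|\ge2$ respectively. Patch these fields with $-\nabla\Lambda$, using for the first a cutoff that equals $1$ exactly on $N$.

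The ball $D$ is forward invariant. Since $\Lambda$ is a Lyapunov function, every forward trajectory converges to $C$ or to the origin. Those converging to the origin fill a countable union of submanifolds of codimension $2$.

### 4.2 Speed and holonomy

For the $i$-th trap and $0<|y|\le\frac12$, define
$$u_i(y)=|y|^{-k-1}+i\,|y|^{-k}+\sum_{l=1}^{k-1}\frac{y_l}{|y|}\,|y|^{-l},\qquad a_i(y)=e^{-u_i(y)}.$$
Every derivative of $u_i$ is bounded by a power of $1/|y|$. So $a_i$ extends to a smooth function that is flat at $0$.

Let $z\in C$ be the point $\theta=0$. Choose a smooth function $\sigma_i\geq0$ on $\mathbb R^k$ that vanishes only at $z$, equals $1$ for $|b|\ge3$, and satisfies
$$\sigma_i=\theta^2+a_i(y)^2\qquad\text{for }|\theta|\le1,\ |y|\le\tfrac12 .$$

Choose a bounded sequence $(\omega_n)_{n\ge3}$ in $\operatorname{Lie}\Gamma$ such that every element of $\Gamma$ is a subsequential limit of
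$$\gamma_n=\exp\omega_3\cdots\exp\omega_n.$$
This is possible because $\Gamma$ is separable and each of its elements is a finite product of exponentials of vectors in the unit ball.

Choose bump functions $\eta_n$, supported in $(1,2)$ and equal to $1$ on $[1+\frac1n,2-\frac1n]$, whose $r$-th derivatives are $O(n^r)$. Put
$$\omega(y)=\sum_{n\ge3}\eta_n(2^n|y|)\,\omega_n .$$
Fix $\beta\geq0$ supported in $(-1,1)$ and equal to $1$ near $0$, and set
$$J_i(y)=\int_{-1}^1\frac{\beta(\theta)\,d\theta}{\theta^2+a_i(y)^2}.$$
The quantity
$$a_iJ_i=\pi-a_i\int_{\mathbb R}\frac{1-\beta(\theta)}{\theta^2+a_i^2}\,d\theta$$
is a positive smooth function of $a_i\in[0,\infty)$. Every derivative of $\omega$ is bounded by a power of $1/|y|$. Hence $\omega/J_i=a_i\omega/(a_iJ_i)$ extends smoothly by zero to $y=0$.

Let $X'=Y$ outside the traps. On the $i$-th trap let
$$X'=\sigma_iY_0+\beta(\theta)\,\frac{\omega(y)}{J_i(y)},$$
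where the second term is tangent to $G/H$ and is extended by zero. Finally put
$$X=\frac{X'}{1+(X'\mu)^2}.$$
This field is smooth, invariant and complete. Let $\phi$ be its flow.

Its zero set $Z$ consists of the critical orbits of $\mu$ and the orbit over $z$ in each trap. So $Z/G$ is closed and discrete. The plaques of the traps are forward invariant. The description of the trajectories above gives two further properties.

**(P1)** For $x\notin Z$, the map $t\mapsto\overline{\phi_tx}$ is injective.

**(P2)** Suppose $t_j\to\infty$ and $\phi_{t_j}x$ converges to a point outside $Z$. Then the trajectory of $x$ enters $G/H\times(N\setminus C)$ in some trap, and the limit lies over $C\setminus\{z\}$ in that trap.

### 4.3 The return map

In the $i$-th trap, consider the section $\{\theta=1,\ 0<|y|\leq\frac12\}$ with coordinates $(\xi,y)$. During one turn, $y$ is first halved, in bounded time. The trajectory then crosses $|\theta|\le1$ with $y$ constant. By the definition of $J_i$, the return map is
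$$(\xi,y)\mapsto\big(\xi\exp\omega(y/2),\ y/2\big).\tag{1}$$

Up to a factor bounded between positive constants, the crossing takes time
$$\int_{-1}^1\frac{d\theta}{\theta^2+a_i(y/2)^2}\asymp e^{u_i(y/2)}.$$
Now $u_i(2^{-n}y)$ is a nonconstant polynomial in $2^n$ with positive leading coefficient, so the last turn dominates the total time. Thus, for fixed $i$ and $y$, the time $T^i_n(y)$ of the $n$-th return satisfies
$$\log T^i_n(y)=u_i(2^{-n}y)+O(1)\qquad(n\to\infty).\tag{2}$$

**Lemma 5 (timing determines the trajectory).** *Suppose $t_j\to\infty$ and both $\phi_{t_j}x$ and $\phi_{t_j}x'$ converge to points outside $Z$. Then $x'=g\phi_tx$ for some $(g,t)\in G\times\mathbb R$.*

*Proof.* By (P2), the two trajectories meet the sections of traps $i$ and $i'$, at points with coordinates $y,y'\neq0$. The limits lie over $C\setminus\{z\}$, which is a single trajectory in $M/G$ crossing $\theta=1$ transversally. So there are $n_j,m_j\to\infty$ with
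$$T^i_{n_j}(y)=t_j+O(1),\qquad T^{i'}_{m_j}(y')=t_j+O(1).$$
By (2),
$$u_i(2^{-n_j}y)-u_{i'}(2^{-m_j}y')=O(1).$$
Comparing leading terms gives $2^{n_j-m_j}\to|y|/|y'|$. Hence for large $j$ the numbers $2^{n_j}/|y|$ and $2^{m_j}/|y'|$ are equal. Call their value $R_j$. Then $R_j\to\infty$ and
$$(i-i')R_j^k+\sum_{l=1}^{k-1}\Big(\frac{y_l}{|y|}-\frac{y'_l}{|y'|}\Big)R_j^l=O(1).$$
All coefficients must vanish. So $i=i'$ and $2^{-n_j}y=2^{-m_j}y'$, and the two trajectories have the same image in $M/G$. ∎

**Lemma 6 (recurrence).** *Let $P=\xi\Gamma\times D$ be a plaque of a trap, let $q\in P$ be the point $(\xi;\ \theta=1,\ y=0)$, and let $T>0$. For a dense set of $x\in P$, the point $q$ is a subsequential limit of $(\phi_{nT}x)_{n\ge0}$.*

*Proof.* Let $A\subset P$ be a nonempty open set and $W$ a neighbourhood of $q$ in $P$. By Baire's theorem, it suffices to show that $\phi_{pT}(A)$ meets $W$ for arbitrarily large integers $p$.

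A dense set of points of $P$ reaches the section. So for some $s\ge0$, the open subset $\phi_s(A)$ of $P$ contains a segment of the section of the form
$$\{(\xi_0,ry_0):r_0\le r\le r_1\},\qquad |y_0|=2^{-m},\quad 1<r_0<r_1<2.$$
For large $n$ we have $\eta_n=1$ on $[r_0,r_1]$. By (1), the $n$-th return of $(\xi_0,ry_0)$ is then
$$\big(\xi_0\,c(r)\,\gamma_{m+n},\ 2^{-n}ry_0\big),$$
where $c:[r_0,r_1]\to\Gamma$ is continuous and independent of $n$.

Choose $\gamma\in\Gamma$ with $\xi_0c(r_0)\gamma=\xi$, and a subsequence along which $\gamma_{m+n}\to\gamma$. Move $r_1$ closer to $r_0$ if necessary. Then the $n$-th return of the whole segment lies in $W$ for all large $n$ in this subsequence.

By (2), both $T^i_n(r_1y_0)$ and $T^i_n(r_0y_0)-T^i_n(r_1y_0)$ tend to infinity. By the intermediate value theorem, for large $n$ there is an $r$ such that $s+T_n^i(ry_0)$ is a multiple of $T$ exceeding $T^i_n(r_1y_0)$. ∎

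## 5. Proof of Theorems B and A(1)

Let $F$ be a homeomorphism commuting with $\phi_T$. We may assume $T>0$.

**Step 1: on each plaque $P$ of a trap, $F=g_P\phi_{t_P}$ for some $(g_P,t_P)$.**

Let $q$ and $x$ be as in Lemma 6, with $\phi_{n_jT}x\to q$. Then $\phi_{n_jT}Fx\to Fq$. By (P1), $Z$ is the fixed point set of $\phi_T$, so $Fq\notin Z$. Lemma 5 gives $Fx=g\phi_tx$, and passing to the limit gives $Fq=g\phi_tq$.

By (P1), this last equation determines $t$. It also determines $g$ up to the stabilizer of $q$, which fixes the leaf of $q$ pointwise. So a single pair $(g_P,t_P)$ works on a dense subset of $P$, and hence on $P$.

Moreover, $t_P$ depends continuously on $\xi$. Indeed, $t\mapsto\overline{\phi_tq}$ is a homeomorphism $\mathbb R\to C\setminus\{z\}$, independent of $\xi$, that sends $t_P$ to $\overline{Fq}$.

Since $P$ is forward invariant and $F$ commutes with $\phi_T$, the formula $F=g_P\phi_{t_P}$ holds at every point whose forward trajectory meets $P$.

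**Step 2: on each leaf $L$, $F=g_L\phi_{t_L}$ for some $(g_L,t_L)$.**

Let $Q\subset M$ be open and relatively compact. Outside the traps, $X$ is a positive multiple of $Y$. By Lemma 4 there is a compact set $Q'$ such that every forward trajectory from $Q\cap U$ meets a trap at a point of $Q'$.

Only finitely many traps meet $Q'$. In each of them, the plaques contained in $L$ correspond to components of a closed submanifold of $G/H$, namely a translate of $N_G(H)/H$. So only finitely many trap plaques in $L$ meet $Q'$.

The set $U\cap L$ is dense in $L$, because $U$ is invariant and $L\to B$ is open. Therefore $Q\cap L$ is covered by finitely many of the closed subsets
$$E_P=\{x\in L:Fx=g_P\phi_{t_P}x\},\qquad P\subset L.$$
If $E_P$ and $E_{P'}$ share a point outside $Z$, then (P1) shows that $g_P\phi_{t_P}=g_{P'}\phi_{t_{P'}}$ on $L$, so $E_P=E_{P'}$. Hence each $E_P\setminus Z$ is open and closed in $L\setminus Z$.

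The closed submanifold $L\cap Z$ has codimension $k\ge2$ in $L$, so $L\setminus Z$ is connected and dense in $L$. Thus $E_P=L$ for every trap plaque $P\subset L$.

**Step 3: the times $t_L$ form an element of $\mathcal I$.**

Define $\tau=t_L$ on each leaf $L$. Every value of $\tau$ on $Q\cap M_{\rm pr}$ equals $t_P$ for a plaque $P$ meeting $Q'$. These values are bounded, by the continuity in Step 1. So $\tau$ is bounded near every point of $M$.

Let $x\notin Z$ and let $x_n\to x$ with $x_n\in M_{\rm pr}$. Every subsequential limit $t$ of $\tau(x_n)$ satisfies $\overline{Fx}=\overline{\phi_tx}$, and by (P1) there is only one such $t$. So $\tau$ extends continuously to $M\setminus Z$, where it is a first integral. By Lemma 2(b) it extends to an element of $\mathcal I$.

**Conclusion.** The homeomorphism $h=F\phi_{-\tau}$ agrees with $g_L$ on each leaf $L$. So $h\in\widehat G$ by Lemma 1(a), and $F=h\phi_\tau$. This expression is unique by (P1). The reverse inclusion was noted in the introduction.

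If some family determines the action, then $\mathcal I=\mathbb R$ by Lemma 2(a), so $\operatorname{Cent}^0(\phi_T)=\widehat G\times\mathbb R$. Lemma 1(b) then gives $\operatorname{Aut}(X)=G\times\mathbb R$. This proves Theorem B. Together with Lemma 1(c), it proves Theorem A(1). ∎

## 6. Proof of Theorem A(2)

Here $k=1$. By the tube theorem, $M/G$ is an interval or a circle, and its boundary points are the nonprincipal orbits.

**Construction.** Let $\mathcal O$ consist of all nonprincipal orbits and exactly four principal ones. Let $O_1,O_2\in\mathcal O$ be consecutive principal orbits. Choose nonzero numbers $\lambda_O$, for $O\in\mathcal O$, with alternating signs and $\lambda_{O_1}>0$, such that the numbers $\lambda_O\operatorname{codim}O$ are distinct.

Choose a complete invariant field $X_0$ that equals $\lambda_O$ times the radial field of a tube near each $O\in\mathcal O$, and is transverse to all other orbits.

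Let $A$ be the region between $O_1$ and $O_2$. One trajectory of $X_0$ gives an equivariant identification $A=G\times\mathbb R\ni(g,s)$ with $X_0=\partial_s$. Each end of this trajectory lies in a single slice. So the coordinate $g$ extends over the tubes around $O_1$ and $O_2$, constant on slices.

A compact connected Lie group has two elements generating a dense subgroup [SU], and its exponential map is onto. Choose $v_1,v_2$ such that $\exp v_1$ and $\exp v_2$ generate a dense subgroup of $G^0$. Take a smooth curve $\gamma:\mathbb R\to G^0$ with
$$\gamma(s)=\exp sv_1\quad(s\le-1),\qquad \gamma(s)=\exp sv_2\quad(s\ge1).$$
On $A$, add to $X_0$ the left-invariant field $\gamma(s)^{-1}\gamma'(s)$. This term equals $v_i$ near $O_i$. Extend it as $v_i$ across $O_i$, and cut it off slightly beyond. The resulting field $X$ is invariant and complete. Let $\phi$ be its flow.

For $O\in\mathcal O$, let $W_O$ be its stable or unstable set, that is, the union of $O$ and the adjacent regions. Extending the tube coordinates by the flow identifies $W_O$ equivariantly with the vector bundle $G\times_KV$, in such a way that
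$$\phi_t=\delta_{e^{\lambda_Ot}}\,R_t .$$
Here $\delta_c$ is scalar multiplication by $c$. The map $R_t$ is right translation by $\exp tv_i$ if $O=O_i$, and the identity otherwise.

Let $F\in\operatorname{Cent}^1(\phi_1)$.

**$F$ is linear on each $W_O$.** The recurrent points of $\phi_1$ are exactly the points of the orbits in $\mathcal O$. For $x\in O$,
$$\lim_{n\to\infty}\tfrac1n\log|\det D\phi_n(x)|=\lambda_O\operatorname{codim}O.$$
These trajectories are relatively compact, so the limit is the same at $x$ and at $Fx$. Hence $F$ preserves each $O$, and therefore each $W_O$.

We now use the classical rescaling argument (compare [Ko]). By compactness of $G^0$, there are integers $n_j$ with $c_j=e^{\lambda_On_j}\to0$ and $R_{n_j}\to\mathrm{id}$. On $W_O$,
$$F=R_{-n_j}\,\big(\delta_{c_j}^{-1}F\delta_{c_j}\big)\,R_{n_j}.$$
Since $F$ is $C^1$ and preserves the zero section, the middle factor converges locally uniformly to the normal derivative of $F$ along $O$. So $F$ is a vector bundle automorphism of $W_O$. It therefore commutes with all $\delta_c$, and hence with $R_1$.

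**$F$ is standard on $A$.** Call $F$ *standard* on an open set if it agrees locally there with maps $g\phi_t$.

The set $A=W_{O_1}\cap W_{O_2}$ is preserved by $F$. Give it the coordinates $(h,s)$ defined by $g=h\gamma(s)$, in which $X=\partial_s$. Near $O_i$, the flow $R_t$ of $W_{O_i}$ is $(h,s)\mapsto(h\exp tv_i,s)$. It commutes with $\phi$, so this formula holds on all of $A$.

Thus $F$ commutes with the right translations of the group $G\times\mathbb R$ by
$$(\exp v_1,0),\qquad(\exp v_2,0),\qquad(\exp(-tv_1),t)\quad(t\in\mathbb R).$$
The last of these are the dilations $\phi_tR_{-t}$ of $W_{O_1}$. These elements generate a dense subgroup of $G^0\times\mathbb R$. So $F$ is a left translation on each component of $A$, which means that it is standard there.

**Propagation.** Suppose $F$ is standard on a region adjacent to $O$. Each component $W'$ of $W_O$ contains a component $A'$ of that region, and $A'\cup\delta_{-1}A'$ is dense in $W'$.

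Distinct pairs $(g,t)$ give different maps on every nonempty open set. So $F=g\phi_t$ on $A'$ for a single pair. Both maps commute with $\delta_{-1}$, so they agree on $W'$. Hence $F$ is standard on $W_O$.

Passing from region to region, we find that $F$ is standard on $M$. As $M$ is connected, $F=g\phi_t$ for a unique pair $(g,t)$. ∎

## 7. Proof of Theorem C and Corollary D

The group $\widehat G$ commutes with all invariant flows, so only one inclusion in Theorem C needs proof. Its last two assertions follow from Lemma 1.

**Case $k\ge2$.** Let $\phi$ be the flow of Theorem B. Let $\psi$ be an invariant flow supported in the shell $3<|b|<4$ of one trap, with $\psi_1\ne\mathrm{id}$. The set $S$ of points moved by $\psi_1$ is nonempty and invariant, so it meets every leaf.

If $h\phi_\tau$ commutes with $\psi_1$, then so does $\phi_\tau$. For $x\in S$ we then have $\phi_{n\tau(x)}x\in S$ for all $n\in\mathbb Z$. Every forward trajectory leaves the shell for good, so $\tau(x)=0$. Hence $\tau=0$, and $\operatorname{Cent}^0(\phi_1,\psi_1)=\widehat G$.

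**Case $k=1$.** Choose a complete invariant field $X$ that vanishes on the nonprincipal orbits and on one principal orbit $O$, and is transverse to all other orbits. Take a flow box $G/H\times(-1,1)$ on which $X=\partial_s$. Put
$$X_1=X_O+\sum_l\beta_l(s)\,e_l.$$
Here $X_O$ is invariant, transverse to $O$, and supported near $O$ away from the box. The $e_l$ form a basis of $\operatorname{Lie}\Gamma$, and the $\beta_l$ are nonzero bump functions with disjoint supports in $(-1,1)$.

The group generated by the flows of $X$ and $X_1$ is transitive on $B$. Its orbit through any point of the box contains the plaque of that point. So its orbits in $M_{\rm pr}$ are open in the leaves, and hence equal to the leaves.

A homeomorphism $F$ commuting with both flows preserves $O=\{X=0\}\setminus\{X_1=0\}$. Each leaf contains a point $x\in O$, and $Fx=gx$ for some $g$. Then $F=g$ on that leaf. So $F\in\widehat G$ by Lemma 1(a).

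**Case $k=0$.** Here $\mathcal D=\Gamma$ is compact and connected. By [SU], there are two elements of $\operatorname{Lie}\Gamma$ whose exponentials generate a dense subgroup. These two fields work. ∎

**Proof of Corollary D.** (1) For $k\ne1$, two diffeomorphisms suffice by Theorem C. For $k=1$, take $\phi_1$ from Theorem A(2), and the nontrivial time-one map of an invariant flow supported over a compact subset of $A/G$. The argument of the case $k\geq2$ applies.

If $G$ is the centralizer of one diffeomorphism $f$, then $f\in G$. So $f$ commutes with $\mathcal D$, and $\mathcal D\subset G$. This forces $k=0$. Then $M=G$ and every right translation is a left translation, so $G$ is a torus. Conversely, a torus is the centralizer of any of its translations with dense orbits.

(2) The fundamental group of $\Sigma=\mathbb C\setminus\mathbb Z$ is free of countably infinite rank. So it has a homomorphism to $G$ whose image meets every component. The associated principal $G$-bundle over $\Sigma$ has connected total space. Apply Theorem A(1). ∎

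## 8. Sharpness

**Transitive actions must be excluded from Theorem A.** Let $M=G$ be compact, let $X$ be left-invariant, and let $S$ be the closure of $\exp\mathbb RX$. If $X=0$ or $S=G$, the flow lies in $G$, so $X$ does not describe the action. Otherwise, a bump function $\tau$ on $G/S$ gives a nontrivial automorphism $\phi_\tau$ that is the identity on an open set. It is not one of the analytic maps $g\phi_t$.

Thus *an action of a compact group with a free point has a describing field if and only if it is not transitive.*

**For $k=1$, $C^1$ cannot be replaced by $C^0$.** Let $G=S^1$ or $\mathbb R$ act on $\mathbb R\times G$. Let $X=f(r)\partial_r+w(r)\partial_y$ be a complete invariant field.

If $f$ has no zero, then $X$ is conjugate to $\partial_r$. If $f$ vanishes on an interval, all maps $(r,y)\mapsto(r,y+c(r))$ with $c$ supported there preserve $X$. In both cases $X$ has extra smooth symmetries.

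In the remaining case $\{f\ne0\}$ is dense, so no nontrivial $g\phi_t$ is the identity on an open set. Let $f(r_0)=0$. Glue the identity on $r\le r_0$ to the time-one map of $X-w(r_0)\partial_y$ on $r\geq r_0$. This homeomorphism commutes with the flow and is not in $G\times\mathbb R$.

**For $k=1$, compactness of $G^0$ cannot be dropped.** Take $G=\mathbb R$ above, and suppose that $X$ describes the action. Then $\{f\neq0\}$ is dense. Also $f$ and $w$ never both vanish to infinite order at a point, since otherwise the glued map would be smooth. So at each zero $r_0$ of $f$, either $w/f$ extends smoothly, or $|w/f|\ge\text{const}/|r-r_0|$ nearby.

Let $I$ be a maximal open interval on which $w/f$ extends smoothly, and let $W$ be a primitive of $w/f$ on $I$. Then $|W|\to\infty$ at every finite endpoint of $I$. For a bump function $\beta$, the function $\tau=\beta(y-W(r))$ therefore extends by zero to a smooth function on $\mathbb R^2$ with $X\tau=0$. So $\phi_\tau$ is a nontrivial automorphism that is the identity on an open set, a contradiction.

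**For $k=1$, the free point cannot be dropped, even for determined actions.** The action of $O(n)$ on $\mathbb R^n$, $n\ge2$, is determined by the radial field $E$ together with $(|x|^2-1)E$. Every invariant field has the form $X=f(|x|^2)E$ with $f$ smooth. The maps $g\phi_t$ permute the spheres centred at $0$. We exhibit an automorphism of any $X\neq0$ that does not.

If $f(0)=0$, use the flow of $(x_1^2/|x|^2)X$. This field is smooth and complete, and it commutes with $X$.

If $f(0)=\lambda\ne0$, take a nonconformal $A\in GL_n(\mathbb R)$ and use the map
$$re\mapsto\phi_{\lambda^{-1}\log|Ae|}\Big(r\,\frac{Ae}{|Ae|}\Big),\qquad r\geq0,\ |e|=1.$$
It commutes with the flow. It is a diffeomorphism because it equals $A$ near $0$ in a radial coordinate that linearizes $X$.

So this action has no describing field, and the hypothesis $k\ge2$ in Theorem B is sharp.

## References

- [DK] J. J. Duistermaat and J. A. C. Kolk, *Lie Groups*, Springer, 2000.
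- [Ko] N. Kopell, Commuting diffeomorphisms, *Proc. Sympos. Pure Math.* 14 (1970), 165–184.
- [Ma] K. H. Mayer, $G$-invariante Morsefunktionen, *Manuscripta Math.* 63 (1989), 99–114.
- [Mu] I. Mundet i Riera, Automorphisms of generic gradient vector fields with prescribed finite symmetries, arXiv:1703.06837.
- [SU] J. Schreier and S. Ulam, Sur le nombre de générateurs d'un groupe topologique compact et connexe, *Fund. Math.* 24 (1935), 302–304.
- [TV1] F. J. Turiel and A. Viruel, Finite $C^\infty$-actions are described by a single vector field, *Rev. Mat. Iberoam.* 30 (2014), 317–330.
- [TV2] F. J. Turiel and A. Viruel, Smooth torus actions are described by a single vector field, *Rev. Mat. Iberoam.* 34 (2018), 839–852.
- [TV3] F. J. Turiel and A. Viruel, Finite groups of diffeomorphisms are topologically determined by a vector field, arXiv:1811.05840.
- [TV4] F. J. Turiel and A. Viruel, Smooth actions of connected compact Lie groups with a free point are determined by two vector fields, *J. Geom. Phys.* 201 (2024), 105196; arXiv:2112.11299.
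- [Wi] B. Wilking, A duality theorem for Riemannian foliations in nonnegative sectional curvature, *Geom. Funct. Anal.* 17 (2007), 1297–1320.
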